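# A Short Proof of Signed BAR Uniqueness in the Harrison–Reiman Class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a stable reflected Brownian motion in the orthant whose reflection matrix is a nonsingular $M$-matrix. Lu and Zhu proved that the finite signed solutions of its basic adjoint relationship (BAR) are exactly the multiples of the stationary solution. Their proof rests on the pathwise differentiability of reflected diffusions and on Schauder theory. We prove the full theorem without either. The main tool is an elementary contraction inequality for two reflected paths with a common input. Near time zero it gives the oblique boundary condition, corners included. For large times it identifies the interior measure. A total variation inequality then identifies the boundary measures.

## 1. Introduction

A semimartingale reflected Brownian motion (SRBM) in the orthant $E=\mathbb R_+^d$ describes a heavily loaded queueing network [6, 7]. Let $L$ be its generator away from the boundary, and let $D_i$ be the derivative along the direction of reflection on the face $F_i$. By Itô's formula, the stationary distribution and its boundary occupation measures solve the basic adjoint relationship

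$$
\int_E Lf\,d\bar\pi+\sum_{i=1}^d\int_{F_i}D_if\,d\bar\nu_i=0,\qquad f\in C_b^2(E). \tag{BAR}
$$

Dai and Harrison [4], and later Dai and Dieker [3], raised the following question.

> *Up to a constant factor, is this the only solution among finite signed measures?*

Lu and Zhu [13] showed that the answer is yes for stable Harrison–Reiman data, and that it can be no for completely-$\mathcal S$ data. This paper gives a simpler proof of the positive answer, which is their main theorem. We quote only two classical facts about SRBMs, both already needed to state the theorem: the process exists as a Markov family, and it has a stationary distribution.

### Related work

**BAR characterizations.** For positive measures, see [3, 4, 7, 8]. For signed measures, the proof in [13] is the simplest we know. We keep its plan of deducing semigroup invariance from (BAR). We also borrow its one-sided mollifier, which samples a function only inside the orthant.

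**Synchronous couplings.** Harrison and Reiman [6] introduced the rescaling that turns the reflection problem into a contraction. Lipschitz and monotone dependence on the starting point are classical [5, 10]. Kella and Ramasubramanian [9] studied when the starting point is eventually forgotten. Blanchet and Chen [2] showed that coupled paths approach each other geometrically in the number of rounds of visits to all faces; see also [1]. Lemma 3.2 is a version of that estimate, and parts (i) and (ii) of Proposition 3.1 are known. We prove all three directly.

**Behavior at corners.** Lipshutz and Ramanan [11, 12] use the rapid succession of visits to the faces at a corner to construct pathwise derivatives. Proposition 3.1(iii) relies on the same phenomenon. Our observation is that the BAR requires only an upper bound on difference quotients in one reflection direction. The contraction estimate, applied near time zero, gives this bound without constructing a derivative.

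### Technical Overview

Let $(P_t)$ be the reflected semigroup and put $g=\int_0^TP_th\,dt$. Formally, $Lg=P_Th-h$ in $E$ and $D_ig=0$ on $F_i$, so (BAR) says that $\bar\pi$ is invariant. We justify this for mollifications of $g$ and then let $T\to\infty$. The table compares each step with [13].

| Step | Lu and Zhu | This paper |
|---|---|---|
| Boundary condition | Differentiability theorem of [12], derivative process, block projections | Lemma 3.2 as $t\downarrow0$ |
| Interior equation | Schauder solvability and estimates | Generator of the free Brownian motion |
| Invariance | Resolvents, Feller property, Laplace uniqueness | Immediate from the choice of $g$ |
| Interior measure | Jordan decomposition, uniqueness of the stationary law | Lemma 3.2 as $t\to\infty$ |
| Boundary measures | Induction over boundary strata | One total variation inequality |

### Organization of the Paper

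Section 2 states the theorem and reduces it to an invariance identity. Section 3 proves the coupling estimates, Section 4 derives the identity, and Section 5 completes the proof.

## 2. Setting, main theorem, and reduction to the invariance identity

### 2.1. Notation and standing conventions

Write $F_i=\{x\in E:x_i=0\}$ and $|v|=\max_j|v_j|$. Inequalities between vectors or matrices are entrywise. A function belongs to $C_b^2(E)$ if it is $C^2$ in the open orthant and its derivatives of order at most two extend to bounded continuous functions on $E$.

The data are a drift $\mu$, a positive definite covariance matrix $\Sigma$, and an invertible matrix $R$ with columns $R_1,\dots,R_d$. We assume

$$
R_{ii}>0,\qquad R_{ij}\le0\quad(i\ne j),\qquad R^{-1}\ge0,\qquad R^{-1}\mu<0. \tag{2.1}
$$

Set $Lf=\mu\cdot\nabla f+\frac12\sum_{j,k}\Sigma_{jk}\partial_j\partial_kf$ and $D_if=R_i\cdot\nabla f$. Let $X$ be a Brownian motion with drift $\mu$, covariance $\Sigma$ and $X(0)=0$. Put $X^*(t)=\max_{s\le t}|X(s)|$.

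### 2.2. The SRBM and finite signed BAR tuples

Under (2.1) the following two facts hold.

* **Existence** [6]. For each $x\in E$ there is a unique pair of continuous adapted processes $(Z^x,Y^x)$ such that
$$
Z^x(t)=x+X(t)+RY^x(t)\in E, \tag{2.2}
$$
where each $Y_j^x$ starts at $0$, is nondecreasing, and increases only when $Z_j^x=0$. The family $(Z^x)$ is Markov, so $P_th(x)=\mathbb E\,h(Z^x(t))$ defines a semigroup.
* **Stability** [7]. This semigroup has a stationary probability distribution $\pi_0$.

These references take $R=I-P^T$ with $P$ a transient routing matrix. The general case reduces to theirs on multiplying coordinate $j$ by $(R^{-T}\mathbf 1)_j>0$ and rescaling the columns to have unit diagonal.

We use a different scaling. The vector $u=R^{-1}\mathbf 1$ is positive. Replace $R_i$ by $u_iR_i$, and divide $Y_i$ and the $i$th boundary measure by $u_i$. This preserves $Z$, (2.1) and (BAR), so **we assume from now on that $R\mathbf 1=\mathbf 1$.** Then $\sum_{k\ne j}|R_{jk}|=R_{jj}-1$, so $R_{jj}\ge1$ and $(Rv)_j\ge R_{jj}v_j-(R_{jj}-1)|v|$. With $\theta=1-1/\max_jR_{jj}\in[0,1)$, we obtain

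$$
v_j\le\theta|v|+\big((Rv)_j\big)^+,\qquad v\in\mathbb R^d,\quad 1\le j\le d. \tag{2.3}
$$

A *finite signed BAR tuple* $(\bar\pi,\bar\nu_1,\dots,\bar\nu_d)$ consists of finite signed Borel measures on $E,F_1,\dots,F_d$ that satisfy (BAR). We regard each $\bar\nu_i$ as a measure on $E$ carried by $F_i$.

**Proposition 2.1 (The stationary tuple).** *Start the SRBM from $\pi_0$, independently of $X$, and set*

$$
\nu_i^0(B)=\mathbb E_{\pi_0}\int_0^1\mathbf 1_B(Z(s))\,dY_i(s).
$$

*Then $(\pi_0,\nu_1^0,\dots,\nu_d^0)$ is a finite BAR tuple.*

*Proof.* If $Z_j$ has no zero in $[0,1]$, then $Y_j(1)=0$. Otherwise let $\sigma$ be its last zero there. By (2.2), $(RY(\sigma))_j\le X^*(1)$, so (2.3) gives

$$
Y_j(1)=Y_j(\sigma)\le\theta|Y(1)|+X^*(1).
$$

Hence $|Y(1)|\le X^*(1)/(1-\theta)$, and each $\nu_i^0$ is a finite measure carried by $F_i$. For $f\in C_b^2(E)$, take expectations in Itô's formula for $f(Z(1))-f(Z(0))$. By stationarity, the result is (BAR). ∎

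### 2.3. Signed BAR uniqueness

**Theorem 2.2 (Lu and Zhu [13]).** *Under (2.1), every finite signed BAR tuple satisfies*

$$
\bar\pi=c\pi_0,\qquad \bar\nu_i=c\nu_i^0\quad(1\le i\le d),\qquad\text{where }c=\bar\pi(E). \tag{2.4}
$$

*In particular, these tuples form a one-dimensional vector space.*

The theorem reduces to the following criterion, proved in Section 5.

**Proposition 2.3 (Invariance criterion).** *A finite signed BAR tuple satisfies (2.4) provided that*

$$
\int_E(P_Th-h)\,d\bar\pi=0,\qquad h\in C_c^\infty(\mathbb R^d),\quad T>0. \tag{I}
$$

## 3. Contraction of the synchronous coupling

All the processes $Z^x$ are driven by the same $X$. This section proves the three properties of this coupling that we need.

**Proposition 3.1 (Dependence on the starting point).**

(i) *There is a constant $K$, depending only on $R$, such that for all $x,y\in E$ and $t\ge0$,*
$$
|Z^x(t)-Z^y(t)|+|Y^x(t)-Y^y(t)|\le K|x-y|.
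$$

(ii) *For all $x,y\in E$, almost surely $Z^x(t)-Z^y(t)\to0$ as $t\to\infty$.*

(iii) *Let $x\in F_i$. Suppose that $y_n\to x$ and $0<\delta_n\to0$, and that $y_n$ and $z_n=y_n+\delta_nR_i$ lie in $E$. Then almost surely, for every $t>0$,*
$$
\frac{Z^{z_n}(t)-Z^{y_n}(t)}{\delta_n}\longrightarrow0.
$$

### 3.1. A pathwise inequality

**Lemma 3.2 (Contraction).** *For $x,y\in E$, put*

$$
V=R^{-1}(Z^x-Z^y)=R^{-1}(x-y)+Y^x-Y^y.
$$

*Then $t\mapsto|V(t)|$ is nonincreasing. Moreover, if neither $Y_j^x$ nor $Y_j^y$ is constant on $[s,t]$, then*

$$
|V_j(t)|\le\theta|V(s)|. \tag{3.1}
$$

*Proof.* Fix $s\le t$ and let $M=\max_{[s,t]}|V|$. Take an index $j$ and a time $r\in[s,t]$.

If $Z_j^x$ has no zero in $[s,r]$, then $Y_j^x$ is constant there, so $V_j(r)\le V_j(s)$. Otherwise let $\sigma$ be the last such zero. Then $Y_j^x$ is constant on $[\sigma,r]$, and $(RV(\sigma))_j=-Z_j^y(\sigma)\le0$. By (2.3),

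$$
V_j(r)\le V_j(\sigma)\le\theta M. \tag{3.2}
$$

Exchanging $x$ and $y$ gives the same two alternatives for $-V_j$. Thus $M\le\max\{|V(s)|,\theta M\}$. Since $\theta<1$, this forces $M=|V(s)|$, which proves the monotonicity.

If neither $Y_j^x$ nor $Y_j^y$ is constant on $[s,t]$, then $Z_j^x$ and $Z_j^y$ each have a zero there. So (3.2) with $r=t$ applies to both $V_j$ and $-V_j$, which gives (3.1). ∎

### 3.2. Large times and small times

*Proof of Proposition 3.1.* (i) We have $Z^x-Z^y=RV$ and $Y^x-Y^y=V-V(0)$. By Lemma 3.2, $|V(t)|\le|V(0)|=|R^{-1}(x-y)|$.

(ii) Since $R^{-1}Z^x\ge0$, equation (2.2) gives $Y^x(t)\ge-R^{-1}(x+X(t))$. Almost surely $-R^{-1}X(t)/t\to-R^{-1}\mu>0$. Hence every coordinate of $Y^x$, and likewise of $Y^y$, tends to infinity.

For each $s$, (3.1) therefore gives $|V(t)|\le\theta|V(s)|$ for all large $t$. The limit $\ell=\lim_{t\to\infty}|V(t)|$ thus satisfies $\ell\le\theta\ell$, so $\ell=0$.

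(iii) Let $A=\{j:x_j=0\}$, so that $i\in A$. For $j\in A$, the signs in (2.1) give

$$
0\le Z_j^x(t)\le X_j(t)+R_{jj}Y_j^x(t).
$$

Since $\Sigma_{jj}>0$, almost surely $X_j$ takes negative values at arbitrarily small times. Hence, almost surely, $Y_j^x(t)>0$ for all $t>0$ and all $j\in A$. Fix such a path and put

$$
V^n=R^{-1}(Z^{z_n}-Z^{y_n}),\qquad a(t)=\limsup_{n\to\infty}\frac{|V^n(t)|}{\delta_n}.
$$

Since $V^n(0)=\delta_ne_i$, Lemma 3.2 shows that $a$ is nonincreasing and bounded by $1$.

By continuity of the paths, every sufficiently small $t>0$ admits an $s\in(0,t)$ such that

$$
\min_{[0,t]}Z_j^x>0\quad(j\notin A),\qquad\quad Y_j^x(s)<Y_j^x(t)\quad(j\in A).
$$

By (i), for large $n$ these strict inequalities also hold with $y_n$ or $z_n$ in place of $x$. For such $n$ there are two cases:

* If $j\notin A$, then $Y_j^{y_n}$ and $Y_j^{z_n}$ vanish on $[0,t]$, so $V_j^n(t)=V_j^n(0)=0$.
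* If $j\in A$, then (3.1) gives $|V_j^n(t)|\le\theta|V^n(s)|$.

Consequently $a(t)\le\theta a(s)\le\theta a(0+)$. Letting $t\downarrow0$ gives $a(0+)\le\theta a(0+)$, so $a(0+)=0$. By monotonicity, $a(t)=0$ for every $t>0$. ∎

## 4. One-sided smoothing and the invariance identity

**Proposition 4.1 (Invariance).** *Every finite signed BAR tuple satisfies (I).*

*Proof.* Fix $h\in C_c^\infty(\mathbb R^d)$ and $T>0$. On $E$, define

$$
g(x)=\mathbb E\int_0^Th(Z^x(t))\,dt,\qquad H=P_Th-h.
$$

Both functions are bounded, and both are Lipschitz by Proposition 3.1(i). Extend $g$ by zero outside $E$. Following [13], choose a probability density $\rho\in C_c^\infty((1,2)^d)$ and set

$$
g_\varepsilon(x)=\int\rho(w)\,g(x+\varepsilon w)\,dw,\qquad x\in\mathbb R^d,\quad\varepsilon>0.
$$

This is the convolution of a bounded function with a smooth compactly supported kernel. It is therefore smooth with bounded derivatives, and is admissible in (BAR).

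*Step 1: the boundary terms.* For $\delta>0$ and $y,\,y+\delta R_i\in E$, let

$$
q(y,\delta)=\frac{g(y+\delta R_i)-g(y)}{\delta}
=\mathbb E\int_0^T\frac{h(Z^{y+\delta R_i}(t))-h(Z^y(t))}{\delta}\,dt.
$$

By Proposition 3.1(i), the integrand is uniformly bounded, and hence so is $q$. Fix $x\in F_i$. By Proposition 3.1(iii) and bounded convergence along sequences, $q(y,\delta)\to0$ as $(y,\delta)\to(x,0)$.

For $0<\delta<\varepsilon/|R_i|$, the difference quotient of $g_\varepsilon$ at $x$ in the direction $R_i$ equals $\int\rho(w)\,q(x+\varepsilon w,\delta)\,dw$. Therefore

$$
|D_ig_\varepsilon(x)|\le\sup\big\{|q(x+\varepsilon w,\delta)|:\ w\in(1,2)^d,\ 0<\delta<\varepsilon/|R_i|\big\}.
$$

Thus $D_ig_\varepsilon\to0$ pointwise and boundedly on the whole closed face $F_i$ as $\varepsilon\downarrow0$. It follows that $\int_{F_i}D_ig_\varepsilon\,d\bar\nu_i\to0$.

*Step 2: the interior term.* The semigroup property gives $P_sg-g=\int_0^sP_tH\,dt$ on $E$.

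Fix $\varepsilon$, and let $y=x+\varepsilon w$ with $x\in E$ and $w\in(1,2)^d$. On the event $\{X^*(s)\le\varepsilon\}$, the path $y+X$ avoids the boundary during $[0,s]$, so $Z^y(s)=y+X(s)$. Hence

$$
\Big|\mathbb E\,g(y+X(s))-g(y)-\int_0^sP_tH(y)\,dt\Big|
\le2\|g\|_\infty\,\mathbb P\big(X^*(s)>\varepsilon\big).
$$

The right side does not depend on $y$. It is $o(s)$ as $s\downarrow0$, because $\mathbb E[X^*(s)^4]=O(s^2)$. Integrating against $\rho(w)\,dw$ gives

$$
\frac{\mathbb E\,g_\varepsilon(x+X(s))-g_\varepsilon(x)}{s}
=\int\rho(w)\,\frac1s\int_0^sP_tH(x+\varepsilon w)\,dt\,dw+o(1).
$$

Let $s\downarrow0$. The left side tends to $Lg_\varepsilon(x)$ by Itô's formula for $X$. On the right, $P_tH\to H$ pointwise and boundedly as $t\downarrow0$, by path continuity. We conclude that

$$
Lg_\varepsilon(x)=\int\rho(w)\,H(x+\varepsilon w)\,dw,\qquad x\in E.
$$

Since $H$ is Lipschitz, $Lg_\varepsilon\to H$ uniformly on $E$ as $\varepsilon\downarrow0$.

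Now take $f=g_\varepsilon$ in (BAR) and let $\varepsilon\downarrow0$. The two steps give $\int_EH\,d\bar\pi=0$, which is (I). ∎

## 5. From the invariance identity to signed BAR uniqueness

*Proof of Proposition 2.3.* The stationary tuple satisfies both (BAR) and (I). After subtracting $\bar\pi(E)$ times that tuple, we may assume $\bar\pi(E)=0$. We must show that all the measures vanish.

*The interior measure.* For $h\in C_c^\infty(\mathbb R^d)$, identity (I) and $\bar\pi(E)=0$ give

$$
\int_Eh\,d\bar\pi=\int_E\mathbb E\big[h(Z^x(T))-h(Z^0(T))\big]\,\bar\pi(dx).
$$

As $T\to\infty$, the right side tends to $0$ by Proposition 3.1(ii) and bounded convergence. Hence $\bar\pi=0$.

*The boundary measures.* Fix $j$ and $\psi\in C_c^\infty(\mathbb R^d)$, and put $f_\varepsilon(x)=-\varepsilon e^{-x_j/\varepsilon}\psi(x)$. As $\varepsilon\downarrow0$,

$$
D_if_\varepsilon=e^{-x_j/\varepsilon}\big(R_{ji}\psi-\varepsilon D_i\psi\big)\longrightarrow R_{ji}\,\psi\,\mathbf 1_{F_j}
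$$

pointwise and boundedly on $E$. Since $\bar\pi=0$ and $\psi$ is arbitrary, (BAR) yields $\sum_iR_{ji}\,\bar\nu_i|_{F_j}=0$. As $\bar\nu_j$ is carried by $F_j$, this reads

$$
R_{jj}\,\bar\nu_j=\sum_{i\ne j}|R_{ji}|\;\bar\nu_i|_{F_j}.
$$

Let $m_i$ be the total variation norm of $\bar\nu_i$. Taking norms gives $R_{jj}m_j\le\sum_{i\ne j}|R_{ji}|m_i$ for every $j$, that is, $Rm\le0$. Multiplying by $R^{-1}\ge0$ gives $m\le0$. Hence every $\bar\nu_i$ is zero. ∎

*Proof of Theorem 2.2.* Proposition 4.1 verifies the hypothesis of Proposition 2.3 for every finite signed BAR tuple, so (2.4) holds. By Proposition 2.1 the stationary tuple is a nonzero solution, so the solution space has dimension exactly one. ∎
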